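\documentclass[12pt,a4paper]{scrartcl}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\ord}{ord}

\title{Polar Degrees of Matroids by Deletion and Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and elementary proof of the formula of Briand, Kayser and Weigert for the polar degrees of a reciprocal linear space. Weighted sums of the polar degrees count the solutions of an explicit system of equations. This count obeys deletion--contraction because a rational function on a curve takes all values equally often.
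\end{abstract}

\tableofcontents

\section{Introduction}

Let $L\subseteq\PP^n$ be a $d$-dimensional linear space meeting the coordinate torus, over an algebraically closed field $\KK$ of characteristic zero. Inverting all coordinates produces the \emph{reciprocal linear space}
\[
L^{-1}\coloneqq\overline{\{[x_0^{-1}:\dots:x_n^{-1}] \mid x\in L,\ x_0\cdots x_n\neq0\}}\subseteq\PP^n .
\]
Its \emph{polar degrees} $\mu_0(L^{-1}),\dots,\mu_d(L^{-1})$ are the bidegrees of its conormal variety. The first of them is $\deg L^{-1}$, and the last nonzero one is the degree of the dual variety $(L^{-1})^\vee$.

Matsubara-Heo and Telen predicted, in terms of the matroid $M$ of $L$, when $(L^{-1})^\vee$ is a hypersurface and what its degree is \cite[Conjectures 7.2 and 7.3]{MT26}. Briand, Kayser and Weigert confirmed this by expressing all polar degrees through the reduced characteristic polynomial $\overline\chi_M$, and they later used these degrees to factor the principal matroid determinant \cite{BKW26b}. The purpose of this article is to give a simpler proof of their formula.

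\begin{maintheorem}[\cite{BKW26a}]\label{thm:main}
Suppose that $0\le d<n$ and that no coordinate hyperplane contains $L$. Then
\[
\sum_{j=0}^d\mu_j(L^{-1})\,t^j=(-2t-1)^d\,\overline\chi_M\Big(\frac{2t}{2t+1}\Big).
\]
In terms of $\delta_i\coloneqq\mu_{d-i}$, this reads
\[
\sum_{i=0}^d\delta_i(L^{-1})\,t^i=(-t-2)^d\,\overline\chi_M\Big(\frac{2}{t+2}\Big).
\]
\end{maintheorem}

\begin{corollary}[\cite{BKW26a}]\label{cor:dual}
The variety $(L^{-1})^\vee$ is a hypersurface exactly when $M$ is connected. Its degree is then $2^d\beta(M)$, where $\beta(M)=(-1)^d\overline\chi_M(1)$.
\end{corollary}

The proof in \cite{BKW26a} modifies a parametrization of the conormal variety by means of tropical multiplicities, and resolves the new map on the bipermutohedral variety. It then applies the intersection theory of conormal fans from \cite{ADH23} and evaluates a sum over flags of flats. Related invariants have been computed with other machinery. Wang determined the local Euler obstructions of $L^{-1}$ from Chern--Schwartz--MacPherson classes of matroids \cite{Wan24}, and a large family of similar intersection numbers is computed by the tautological classes of \cite{BEST23}. Closest to our approach is the work of Borovik and Briand \cite{BB26}. They study limits of conormal varieties through Whitney stratifications and Sabbah's formula, and as an application they obtain the degree in Corollary~\ref{cor:dual} recursively.

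Our proof needs no resolution, no stratification and no tropical geometry. Besides the recursion for the characteristic polynomial, it uses only three textbook facts, listed in Section~\ref{sec:polar}. We apply deletion--contraction to the number of points in a finite set, so that no limit of conormal varieties has to be described. There are three steps.

\begin{enumerate}[label=\arabic*.]
\item For each integer $N\ge1$ we write down a system of equations with general coefficients. A dimension count shows that its leading terms cannot cancel (Section~\ref{sec:system}).
\item The system has $\sum_i\delta_i(L^{-1})N^{i+1}$ solutions (Section~\ref{sec:multidegree}).
\item Omitting one equation leaves a curve. Counting the zeros of one rational function on this curve gives the deletion--contraction recursion (Section~\ref{sec:recursion}).
\end{enumerate}

Several ingredients have precedents. As in \cite{BKW26a}, we start from the parametrization of the conormal variety in \cite{MT26}. Step~2 adapts the argument that the Euclidean distance degree is the sum of the polar degrees \cite[Theorem 5.4]{DHOST16}, which was extended to $p$-norms and weighted sums in \cite{KKS21}. The solutions of our system are critical points of a function on an arrangement complement. For products of powers of linear forms, such points were counted in \cite{Var95,OT95}, and a geometric deletion--restriction formula for them is given in \cite{DGS12}.

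Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:proof} contains the proof. In Section~\ref{sec:consequences} we deduce Corollary~\ref{cor:dual} and treat higher negative powers of $L$ and fields of positive characteristic.

\section{Preliminaries}\label{sec:prelim}

Products and powers of vectors are taken coordinate-wise. For $x\in\KK^E$ and $S\subseteq E$, we write $x_S$ for the projection of $x$ to $\KK^S$.

\subsection{Matroids}

Let $E$ be a finite set and $V\subseteq\KK^E$ any linear subspace. Write $V^\perp$ for its orthogonal complement under the standard pairing, and $M$ for the matroid of the coordinate functions on $V$. We denote points of $V\times V^\perp$ by $(x,y)$. This space has dimension $|E|$. An element $e\in E$ is a \emph{loop} if $x_e$ vanishes on $V$, and a \emph{coloop} if $y_e$ vanishes on $V^\perp$.

The \emph{deletion} $V\backslash e$ and the \emph{contraction} $V/e$ are the projections to $\KK^{E\setminus\{e\}}$ of $V$ and of $V\cap\{x_e=0\}$. They realize $M\backslash e$ and $M/e$, and taking orthogonal complements exchanges the two operations. If $e$ is neither a loop nor a coloop, then $x_e$ and $y_e$ are linear combinations of the other coordinates on $V\times V^\perp$. Forgetting them therefore identifies two hyperplanes of $V\times V^\perp$ as
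\begin{equation}\label{eq:minors}
\{y_e=0\}\cong(V\backslash e)\times(V\backslash e)^\perp,\qquad
\{x_e=0\}\cong(V/e)\times(V/e)^\perp .
\end{equation}

The \emph{characteristic polynomial} equals $1$ for $E=\emptyset$ and satisfies \cite{Zas87}
\begin{equation}\label{eq:chi}
\chi_M(t)=\begin{cases}
0&\text{if $e$ is a loop},\\
(t-1)\chi_{M/e}(t)&\text{if $e$ is a coloop},\\
\chi_{M\backslash e}(t)-\chi_{M/e}(t)&\text{otherwise}.
\end{cases}
\end{equation}
For $E\neq\emptyset$ one sets $\overline\chi_M(t)\coloneqq\chi_M(t)/(t-1)$. If $M$ has no loops, this is a polynomial of degree $\dim V-1$.

\subsection{Polar degrees and general fibres}\label{sec:polar}

Let $X\subsetneq\PP^n$ be an irreducible variety of dimension $d$. Its \emph{conormal variety} $\Con(X)\subseteq\PP^n\times(\PP^n)^*$ is the closure of the set of pairs consisting of a smooth point of $X$ and a hyperplane tangent at that point. If $h_1,h_2$ denote the hyperplane classes of the two factors, the polar degrees are \cite{Kle86}
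\[
\mu_{d-i}(X)=\delta_i(X)=\int_{\Con(X)}h_1^ih_2^{n-1-i},\qquad 0\le i\le d .
\]

Let $L=\PP(V)$ be as in Theorem~\ref{thm:main}, with $E=\{0,\dots,n\}$. For an integer $b\ge1$, let $C_b\subseteq\PP^n\times(\PP^n)^*$ be the closure of
\[
C_b^\circ\coloneqq\{([x^{-1}],[x^by])\mid x\in V\cap(\KK^\times)^E,\ y\in V^\perp\setminus\{0\}\}.
\]
The set $C_b^\circ$ is open in $C_b$ and isomorphic to a dense open subset of $\PP(V)\times\PP(V^\perp)$, so $C_b$ is irreducible of dimension $n-1$. The differential of $x\mapsto x^{-1}$ carries $V$ to $x^{-2}V$, whose orthogonal complement is $x^2V^\perp$. This recovers the parametrization from \cite{MT26}:
\begin{equation}\label{eq:con}
\Con(L^{-1})=C_2 .
\end{equation}
Only $b=2$ is needed for Theorem~\ref{thm:main}, but the proof is the same for all $b$.

We will use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $\pi\colon Y\to Z$ be a morphism of irreducible varieties. If $Y$ is smooth, a general fibre is empty or smooth of pure dimension $\dim Y-\dim Z$ \cite[Corollary III.10.7]{Har77}. Consequently, if $\dim Y=\dim Z$ and $Y$ is possibly singular, a general fibre avoids any given proper closed subset of $Y$ and consists of $\deg\pi$ reduced points. Here $\deg\pi=0$ if $\pi$ is not dominant.
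\item\label{F2} A nonconstant rational function on a smooth irreducible projective curve takes all values equally often, counted with multiplicity \cite[Proposition II.6.9]{Har77}.
\item\label{F3} Let $\mathcal Q$ be a vector bundle of rank $k$ on a projective variety of dimension $k$. If the zero scheme of a section is finite and reduced, it has $\int c_k(\mathcal Q)$ points \cite[Proposition 14.1]{Ful98}.
\end{enumerate}

\section{Proof of the main theorem}\label{sec:proof}

We introduce a system of equations and count its solutions twice, first by intersection theory and then by induction. Throughout, $b$ and $N$ are positive integers and
\[
a\coloneqq N+b .
\]

\subsection{A system of equations}\label{sec:system}

Let $V\subseteq\KK^E$ be any linear subspace. For parameters $u,w\in\KK^E$, consider the following equations on $V\times V^\perp$:
\begin{equation}\label{eq:system}
x_i^ay_i=w_i+u_ix_i^N\qquad(i\in E).
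\end{equation}
If $w_i\ne0$, the $i$-th equation says that $x_i\neq0$ and $y_i=w_ix_i^{-a}+u_ix_i^{-b}$. The solution scheme is the fibre over $(u,w)$ of the map
\begin{equation}\label{eq:Phi}
\Phi\colon V\times V^\perp\times\KK^E\to\KK^E\times\KK^E,\qquad(x,y,u)\mapsto(u,\ x^ay-ux^N),
\end{equation}
whose source and target have the same dimension. By \ref{F1}, for general $(u,w)$ it consists of $\nu(V)\coloneqq\deg\Phi$ reduced points.

In both computations of $\nu(V)$, the next lemma rules out contributions from the boundary.

\begin{lemma}\label{lem:key}
Let $k\ge1$ and let $w\in\KK^E$ be general. If $(x,y)\in V\times V^\perp$ satisfies $x_i^ky_i\in\{0,w_i\}$ for all $i\in E$, then $x^ky=0$.
\end{lemma}

\begin{proof}
Suppose that $S\coloneqq\{i\mid x_iy_i\neq0\}$ is nonempty. Put $Z\coloneqq\{i\mid x_i=0\}$ and $W\coloneqq\{v_S\mid v\in V,\ v_Z=0\}\subseteq\KK^S$. Then $x_S\in W$, and $y_S\in W^\perp$ because $y$ vanishes outside $S\cup Z$. Hence $w_S$ lies in the image of
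\[
W\times W^\perp\to\KK^S,\qquad(\xi,\eta)\mapsto\xi^k\eta .
\]
Source and target have dimension $|S|>0$, and the map is constant along the curves $\lambda\mapsto(\lambda\xi,\lambda^{-k}\eta)$. It is therefore not dominant. There are only finitely many pairs $(S,Z)$, so a general $w$ avoids all of these images.
\end{proof}

\subsection{From solutions to bidegrees}\label{sec:multidegree}

\begin{proposition}\label{prop:multidegree}
If $L=\PP(V)$ is as in Theorem~\ref{thm:main}, then
\[
\nu(V)=N\sum_{i=0}^dN^i\int_{C_b}h_1^ih_2^{n-1-i}.
\]
\end{proposition}

\begin{proof}
Fix a general $w\in(\KK^\times)^E$. We claim that $wp^N$ and $z$ are linearly independent at every point $([p],[z])\in C_b$.

Let $S\ne\emptyset$ be the support of $p$. The conditions
\[
p^bz\in V^\perp\qquad\text{and}\qquad p_S^{-1}\in\{v_S\mid v\in V\}
\]
hold on the dense set $C_b^\circ$, and they are closed conditions on the open set where the coordinates $p_i$, $i\in S$, are nonzero. So they hold at our point (compare \cite[Proposition 5]{PS06}). Choose $x\in V$ with $x_S=p_S^{-1}$. If the claim fails, we can scale $z$ so that $z=wp^N$. Then $y\coloneqq p^bz=wp^a$ lies in $V^\perp$, and $x_i^ay_i$ equals $w_i$ for $i\in S$ and $0$ otherwise. This contradicts Lemma~\ref{lem:key}.

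By the claim, $wp^N$ and $z$ span a subbundle $\mathcal S\cong\OO(-N,0)\oplus\OO(0,-1)$ of the trivial bundle $C_b\times\KK^E$. Its total space is irreducible of dimension $n+1$, and the quotient bundle $\mathcal Q$ has rank $n-1$. The fibre of the projection $\pi\colon\mathcal S\to\KK^E$ over $u$ is the zero scheme of the section of $\mathcal Q$ defined by $u$. By \ref{F1} and \ref{F3},
\[
\deg\pi=\int_{C_b}c_{n-1}(\mathcal Q)=\int_{C_b}\frac1{(1-Nh_1)(1-h_2)}=\sum_{i=0}^dN^i\int_{C_b}h_1^ih_2^{n-1-i}.
\]
The terms with $i>d$ vanish because $\dim L^{-1}=d$.

It remains to see that $\nu(V)=N\deg\pi$. Let $u$ be general and rewrite \eqref{eq:system} as
\[
u=x^by-wx^{-N}.
\]
No solution has $y=0$, because $\dim V<|E|$. Each solution thus determines a point of $\pi^{-1}(u)$, lying over $([x^{-1}],[x^by])$. Conversely, by \ref{F1} every point of $\pi^{-1}(u)$ lies over some $([x^{-1}],[x^by])\in C_b^\circ$ and in neither summand of $\mathcal S$. So $u=\lambda_1x^by-\lambda_2wx^{-N}$ for unique $\lambda_1,\lambda_2\in\KK^\times$. Exactly $N$ rescalings of $x$ achieve $\lambda_2=1$, and for each of them exactly one rescaling of $y$ achieves $\lambda_1=1$.
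\end{proof}

\subsection{Deletion and contraction}\label{sec:recursion}

\begin{proposition}\label{prop:count}
For every linear subspace $V\subseteq\KK^E$ with matroid $M$,
\[
\nu(V)=(-a)^{\dim V}\chi_M(b/a).
\]
\end{proposition}

\begin{proof}
We use induction on $|E|$. Both sides are $1$ for $E=\emptyset$, so let $e\in E$. If $e$ is a loop, the $e$-th equation of \eqref{eq:system} reads $0=w_e$, and $\nu(V)=0$. If $e$ is a coloop, then $V=\KK\oplus V/e$ and the equation reads $0=w_e+u_ex_e^N$, so $\nu(V)=(a-b)\,\nu(V/e)$. Both cases agree with \eqref{eq:chi}. If $e$ is neither, then $\dim V\backslash e=\dim V=\dim V/e+1$, and by \eqref{eq:chi} we have to show that
\begin{equation}\label{eq:delcon}
\nu(V)=\nu(V\backslash e)+a\,\nu(V/e).
\end{equation}

\emph{A function on a curve.} Take $(u,w)$ general, so that in particular Lemma~\ref{lem:key} applies to $w$ with $k=a$ and to $u$ with $k=b$. Let $\Gamma\subseteq V\times V^\perp$ be the closed subscheme defined by the equations \eqref{eq:system} with $i\neq e$. It is a general fibre of the map $V\times V^\perp\times\KK^{E\setminus\{e\}}\to(\KK^{E\setminus\{e\}})^2$ analogous to $\Phi$. By \ref{F1} it is a smooth curve, possibly empty or disconnected.

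By \eqref{eq:minors}, the zero schemes of $y_e$ and $x_e$ on $\Gamma$ are the solution schemes of \eqref{eq:system} for $V\backslash e$ and $V/e$. So $y_e$ has $\nu(V\backslash e)$ zeros and $x_e$ has $\nu(V/e)$ zeros, all of them simple. Since $\Gamma$ does not depend on $w_e$, we may assume that $w_e+u_ex_e^N$ vanishes neither at one of these points nor on a whole component of $\Gamma$. Then the rational function
\[
f\coloneqq\frac{x_e^ay_e}{w_e+u_ex_e^N}
\]
has exactly $\nu(V\backslash e)+a\,\nu(V/e)$ zeros on $\Gamma$, counted with multiplicity.

The points of $\Gamma$ with $f=\lambda$ are the solutions of \eqref{eq:system} with $(u_e,w_e)$ replaced by $(\lambda u_e,\lambda w_e)$. These parameters are general for $\lambda=1$, hence for all but finitely many $\lambda$. So a general value $\lambda$ is taken $\nu(V)$ times on $\Gamma$, each time simply. Let $\overline\Gamma$ be the smooth projective completion of $\Gamma$. A general value is taken neither on the finite set $\overline\Gamma\setminus\Gamma$ nor on a component where $f$ is constant, and such components contain no zeros of $f$. By \ref{F2}, $f$ has $\nu(V)$ zeros on $\overline\Gamma$. Thus \eqref{eq:delcon} follows once we know that they all lie in $\Gamma$.

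\emph{No zeros at infinity.} Suppose that $f(P)=0$ for some $P\in\overline\Gamma\setminus\Gamma$. With $f_e\coloneqq f$ and $f_i\coloneqq1$ for $i\neq e$, we have
\begin{equation}\label{eq:branch}
y_i=f_i\cdot(w_ix_i^{-a}+u_ix_i^{-b})\quad\text{and}\quad f_i(P)\in\{0,1\}\qquad\text{for all }i\in E .
\end{equation}
There is some $j\neq e$ with $q\coloneqq\ord_Px_j\neq0$. Otherwise all $x_j,y_j$ with $j\ne e$ would be regular at $P$, and so would their linear combinations $x_e,y_e$. But some coordinate has a pole at $P$, since $\Gamma$ is closed in $V\times V^\perp$.

Formula \eqref{eq:branch} is symmetric in $(a,w)$ and $(b,u)$. After exchanging these pairs if $q<0$, we may assume that $aq>bq$. Expand $x$ and $y$ as Laurent series in a local parameter $s$ at $P$. Let $\xi\in V$ be the coefficient of $s^q$ in $x$, and let $\eta\in V^\perp$ be the coefficient of $s^{-aq}$ in $y$. For each $i\in E$ there are three cases.
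\begin{itemize}
\item If $\ord_Px_i>q$, then $\xi_i=0$.
\item If $\ord_Px_i<q$, then $x_i^{-a}$ and $x_i^{-b}$ both have order greater than $-aq$, so $\eta_i=0$.
\item If $\ord_Px_i=q$, then $x_i^{-b}$ has order greater than $-aq$, so $\eta_i=f_i(P)\,w_i\,\xi_i^{-a}$.
\end{itemize}
Hence $\xi_i^a\eta_i\in\{0,w_i\}$ for all $i$, while $\xi_j^a\eta_j=w_j\neq0$. This contradicts Lemma~\ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\PP(V)$, so that $\dim V=d+1$. Since $-a\,(b/a-1)=N$, Proposition~\ref{prop:count} gives $\nu(V)=N(-a)^d\,\overline\chi_M(b/a)$. Comparing with Proposition~\ref{prop:multidegree}, we find that
\begin{equation}\label{eq:general}
\sum_{i=0}^dt^i\int_{C_b}h_1^ih_2^{n-1-i}=(-t-b)^d\,\overline\chi_M\Big(\frac b{t+b}\Big)
\end{equation}
whenever $t=N$ is a positive integer. Both sides are polynomials in $t$, so they are equal. By \eqref{eq:con}, the case $b=2$ is the second formula of the theorem. Replacing $t$ by $1/t$ and multiplying by $t^d$ gives the first.
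\end{proof}

\begin{example}
Let $V=\{x_0+x_1+x_2=0\}$ and $b=2$. The deletion of an element consists of two coloops and has $\nu=N^2$. The contraction consists of two parallel elements and has $\nu=N$. So \eqref{eq:delcon} gives $\nu(V)=N^2+(N+2)N=N(2+2N)$. Indeed, $L^{-1}$ is a smooth conic, with $\delta_0=\delta_1=2$.
\end{example}

\section{Consequences and generalizations}\label{sec:consequences}

\subsection{The dual degree}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
In characteristic zero, $X^\vee$ is a hypersurface exactly when $\delta_0(X)\neq0$, and its degree is then $\delta_0(X)$ \cite{Kle86}. Setting $t=0$ in Theorem~\ref{thm:main} gives $\delta_0(L^{-1})=2^d\beta(M)$. A matroid on at least two elements has $\beta(M)\neq0$ exactly when it is connected \cite{Cra67}.
\end{proof}

\subsection{Negative powers of linear spaces}

For $m\ge1$, let $L^{-m}$ be the closure of the image of $L$ under $x\mapsto x^{-m}$. Its polar degrees were also found in \cite[Section 4.2]{BKW26a}. They follow from the case $b=m+1$ of \eqref{eq:general}.

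\begin{theorem}[\cite{BKW26a}]
Let $L$ be as in Theorem~\ref{thm:main}, and let $c(M)$ be the number of connected components of $M$. Then
\[
\sum_{i=0}^d\delta_i(L^{-m})\,t^i=m^{1-c(M)}(-mt-m-1)^d\,\overline\chi_M\Big(\frac{m+1}{mt+m+1}\Big).
\]
\end{theorem}

\begin{proof}
The differential of $x\mapsto x^{-m}$ carries $V$ to $x^{-m-1}V$. Hence $\rho([p],[z])\coloneqq([p^m],[z])$ maps $C_{m+1}$ onto $\Con(L^{-m})$. The map $\rho$ is the quotient by the group of vectors $\zeta$ of $m$-th roots of unity modulo scalars, which acts freely on the torus of the first factor. So the degree of $\rho$ on $C_{m+1}$ is the order of the stabilizer of $C_{m+1}$.

If $\zeta$ stabilizes $C_{m+1}$, then $\zeta V=V$. Equivalently, $V$ is the direct sum of its intersections with the eigenspaces of $\zeta$, which means that $\zeta$ is constant on each component of $M$. Conversely, such a $\zeta$ preserves both $V$ and $V^\perp$, and the substitution $(x,y)\mapsto(\zeta^{-1}x,\zeta y)$ shows that it stabilizes $C_{m+1}$. The degree is therefore $m^{c(M)-1}$, and the projection formula gives
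\[
m^{c(M)-1}\,\delta_i(L^{-m})=m^i\int_{C_{m+1}}h_1^ih_2^{n-1-i}.
\]
Now apply \eqref{eq:general} with $mt$ in place of $t$.
\end{proof}

\subsection{Positive characteristic}

It is observed in \cite[Example 4.3]{BKW26a} that the formula for the bidegrees of $\Con(L^{-1})$ persists in positive characteristic. Our proof gives this too, if we use only the infinitely many $N$ that are nonzero in $\KK$. Extracting $N$-th roots is then unproblematic, and we only have to replace the appeals to generic smoothness.

If $M$ has a loop, the general fibre of the map $\Phi$ in \eqref{eq:Phi} is empty. Otherwise, consider a point $(x,0,u)$ where $x\in V\cap(\KK^\times)^E$ and the support of $u$ is a basis $B$ of $M$. A vector in the kernel of $d\Phi$ satisfies $\dot u=0$ and $x^a\dot y=Nux^{N-1}\dot x$. Then $\dot y\in V^\perp$ is supported on $B$, so $\dot y=0$. Hence $\dot x_B=0$, so $\dot x=0$. Thus $\Phi$ is generically \'etale, and its general fibre again consists of $\nu(V)$ reduced points.

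In Proposition~\ref{prop:multidegree}, the map from pairs $(x,y)$ to $\mathcal S$ is \'etale of degree $N$ over a dense open set, so the general fibre of $\pi$ is reduced as well. In Proposition~\ref{prop:count}, the scheme $\Gamma$ is still empty or of pure dimension one. The zero schemes of $x_e$, of $y_e$ and of $f-\lambda$ for general $\lambda$ are finite and reduced, so $\Gamma$ is smooth at all points that we count. The argument then applies unchanged to the normalization of $\Gamma_{\mathrm{red}}$.

\end{document}
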